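\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{paralist}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\hansen}{H}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vor}{Vor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Numerical index one and perfect graphs]{Numerical index one, perfect graphs, and the distance to Euclidean space}
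\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the $n$-dimensional normed spaces with numerical index one. Over the reals their unit balls are the weak Hanner polytopes. We prove that their Banach--Mazur distance from Euclidean space is at least $0.68\sqrt n$. This answers a question of Kadets, Mart\'in and Pay\'a and improves Oikhberg's bound of order $n^{1/4}$ to the optimal order. Over the complex numbers we classify the spaces: they correspond to the perfect graphs in which every maximal stable set meets every maximal clique, and the distance is exactly $\sqrt n$. A family of Hansen polytopes shows that the real distance can be smaller than $0.95\sqrt n$.
\end{abstract}

\maketitle

\section{Introduction}

A real or complex normed space $X$ has \emph{numerical index one} if every bounded operator $T$ on $X$ satisfies
\[
\|T\|=\sup\{|a(Tx)| : x\in X,\ a\in X^\ast,\ \|x\|=\|a\|=a(x)=1\}.
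\]
The basic examples in dimension $n$ are $\ell_1^n$ and $\ell_\infty^n$. Their Banach--Mazur distance from $\ell_2^n$ is $\sqrt n$, the largest value allowed by John's theorem. In 2005 Oikhberg \cite{oikhberg} showed that for every $n$-dimensional space with numerical index one this distance is at least a constant times $n^{1/4}$. This is the best bound that we know of in the literature. In their survey of 2006, Kadets, Mart\'in and Pay\'a \cite{kmp} asked whether the two examples give the true order:

\begin{problem*}
Is there a constant $c>0$ such that every $n$-dimensional space with numerical index one has Banach--Mazur distance at least $c\sqrt n$ from $\ell_2^n$?
\end{problem*}

We show that the answer is yes over both fields. In the real case one can take $c=2/\sqrt{\pi e}$, and in the complex case $c=1$.

Freij, Henze, Schmitt and Ziegler \cite{fhsz} study Hansen polytopes, which are unit balls of real spaces with numerical index one. They treat vertices as signed stable sets and facets as signed cliques of a graph, read off the incidences from whether these sets meet, and exchange the two sides by polarity. A similar dictionary appears in the complex case. Given only the condition on the pairing between the extreme points of a complex unit ball and those of its polar, we recover a perfect graph, with phases in the place of signs. Reisner \cite{reisner} found the correspondence with perfect graphs for real spaces that are assumed to have a $1$-unconditional basis. The new point is that over $\cc$ such a basis always exists. Over $\rr$ it need not exist, and there we use the lattices spanned by the vertices and by the facet normals.

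Section 2 introduces the norms and polytopes that come from graphs. Section 3 contains the classification of the complex spaces. In Section 4 we prove the lower bound for real spaces and test it on Hansen polytopes. Split graphs give distance exactly $\sqrt n$, while large matchings give less. The best real constant thus lies between $0.684$ and $0.943$; we do not determine it.

\smallskip

\emph{Conventions.} Throughout, $\kk$ is $\rr$ or $\cc$, and $X$ is $\kk^n$ with some norm. We identify $X^\ast$ with $\kk^n$ by the bilinear pairing $a\cdot x=\sum_k a_kx_k$. The unit balls of $X$ and $X^\ast$ are $B$ and $B^\ast$, and their sets of extreme points are $V$ and $A$. We write $\dist(X)$ for the Banach--Mazur distance from $X$ to $\ell_2^n$. Products $xy$, quotients $x/y$, moduli $|x|$ and inequalities of vectors are meant coordinatewise. We put $\tor=\{t\in\kk:|t|=1\}$. For $\theta\in\tor^n$ and $S\subseteq[n]$, the vector $\theta_S$ agrees with $\theta$ on $S$ and is zero elsewhere; in particular $1_S$ is the indicator vector of $S$.

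\section{Norms and Polytopes from Perfect Graphs}

For a graph $G$ let $\stab(G)$ be the convex hull of the vectors $1_S$ with $S$ stable. There are two ways to turn this polytope into a unit ball.

\begin{definition}[Graph norm]
For a graph $G$ on $[n]$, the space $X_\kk(G)$ is $\kk^n$ with the norm
\[
\|z\|=\max\Big\{\sum_{k\in C}|z_k| : C \mbox{ a clique of } G\Big\}.
\]
\end{definition}

\begin{definition}[Hansen polytope]
The \emph{twisted prism} over a polytope $Q$ is the convex hull of $\pm(\{1\}\times Q)$. The \emph{Hansen polytope} $\hansen(G)$ is the twisted prism over $\stab(G)$. Its additional coordinate is called $x_0$.
\end{definition}

We will rely on the following known facts.

\begin{lemma}\label{known}
Let $X$ be as above and let $G$ be a graph.
\begin{enumerate}[\rm(i)]
\item $X$ has numerical index one if and only if $|a\cdot v|=1$ for all $a\in A$ and $v\in V$.
\item For an inner product norm $\|\cdot\|_E$ on $\kk^n$ with dual norm $\|\cdot\|_E^\ast$, put $R=\max_{x\in B}\|x\|_E$ and $R^\ast=\max_{a\in B^\ast}\|a\|_E^\ast$. The minimum of $RR^\ast$ over all such norms is $\dist(X)$, and it is at most $\sqrt n$.
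\item $G$ is perfect if and only if $\stab(G)=\{\xi\ge0 : 1_C\cdot\xi\le1 \mbox{ for all cliques } C\}$.
\item If $G$ is perfect, the facets of $\hansen(G)$ are given by $-1\le-x_0+2\sum_{k\in C}x_k\le1$, where $C$ runs through all cliques, including the empty one.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is due to McGregor \cite{mcgregor}. Part (ii) is the definition of the distance together with John's theorem, see \cite{tomczak}. For (iii) see Chv\'atal \cite{chvatal}, and for (iv) see Hansen \cite{hansen}.
\end{proof}

By (i), a real space has numerical index one exactly when its unit ball is a polytope that is a twisted prism over each of its facets. These are the \emph{weak Hanner polytopes} \cite{hansen,swz}. By (iv) they include the Hansen polytopes of perfect graphs.

Let $G$ be perfect. By (iii) the unit ball of $X_\kk(G)$ is the convex hull of the vectors $\theta_S$ with $S$ stable, and the dual ball is the convex hull of the vectors $\theta_C$ with $C$ a clique. Such a vector is extreme if and only if $S$, respectively $C$, is maximal. For two of them we have
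\begin{equation}\label{meet}
|\theta'_C\cdot\theta_S|=|C\cap S|\in\{0,1\}.
\end{equation}

Call a polytope $Q\subseteq\rr^n_{\ge0}$ \emph{anti-blocking} if it contains a positive vector and if $0\le\xi'\le\xi\in Q$ implies $\xi'\in Q$. Let $\Delta$ be the set of positive vectors in $\rr^n$ with coordinate sum $1$. The next lemma is a form of Lozanovski\u{\i}'s factorization \cite{lozanovskii}.

\begin{lemma}\label{factor}
Let $Q'$ be anti-blocking and $W=\{\xi\ge0:\eta\cdot\xi\le1 \mbox{ for all }\eta\in Q'\}$.
\begin{enumerate}[\rm(i)]
\item Every $\lambda\in\Delta$ has a unique factorization $\lambda=\xi(\lambda)\eta(\lambda)$ with $\xi(\lambda)\in W$ and $\eta(\lambda)\in Q'$. The factors are continuous in $\lambda$.
\item If an anti-blocking polytope $Q\subseteq W$ contains all points $\xi(\lambda)$, then $Q=W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonnegative vector outside an anti-blocking polytope can be strictly separated from it by a positive functional: take any separating functional, replace its negative coefficients by zero, and perturb.

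(i) By compactness and strict concavity, $\sum_k\lambda_k\log\xi_k$ has a unique maximizer $\xi(\lambda)$ on $W$, which is positive and continuous in $\lambda$. The gradient $\eta(\lambda)=\lambda/\xi(\lambda)$ satisfies $\eta(\lambda)\cdot w\le1$ for all $w\in W$, so it lies in $Q'$ by separation. If $\lambda=\xi\eta$ is any factorization, then $\sum_k\lambda_k\log(w_k/\xi_k)\le\log(\eta\cdot w)\le0$ for all $w\in W$. Hence $\xi=\xi(\lambda)$.

(ii) Otherwise there is a positive $w\in W\setminus Q$, and a positive $\eta$ with $\eta\cdot w=1$ and $\eta\cdot\xi<1$ on $Q$. For $\lambda=\eta w$ and $\xi=\xi(\lambda)\in Q$ we get $\sum_k\lambda_k\log(\xi_k/w_k)\le\log(\eta\cdot\xi)<0$. This contradicts the maximality of $\xi(\lambda)$.
\end{proof}

\begin{proposition}\label{graph_distance}
If $G$ is a perfect graph on $n$ nodes, then $\dist(X_\kk(G))=\sqrt n$.
\end{proposition}

\begin{proof}
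Apply Lemma \ref{factor} to $Q'=\conv\{1_C: C\mbox{ a clique}\}$, for which $W=\stab(G)$. We obtain a random stable set $S$ and a random clique $C$ such that $\xi=\mathbb E\,1_S$ and $\eta=\mathbb E\,1_C$ satisfy $\xi_k\eta_k=1/n$ for all $k$. Let $\theta\in\tor^n$ be uniform and independent of both, and let $e_k$ denote the unit vectors. For every inner product norm,
\[
R^2\ge\mathbb E\|\theta_S\|_E^2=\sum_k\xi_k\|e_k\|_E^2
\quad\mbox{and likewise}\quad
(R^\ast)^2\ge\sum_k\eta_k(\|e_k\|_E^\ast)^2 .
\]
Since $\|e_k\|_E\|e_k\|_E^\ast\ge1$, the Cauchy--Schwarz inequality gives $RR^\ast\ge\sum_k\sqrt{\xi_k\eta_k}=\sqrt n$. Now use Lemma \ref{known}(ii).
\end{proof}

\section{Complex Spaces with Numerical Index One}

In this section $\kk=\cc$. We consider the condition
\begin{equation}\label{star}
|a\cdot v|\in\{0,1\}\quad\mbox{for all }a\in A,\ v\in V,
\end{equation}
which is weaker than having numerical index one. By \eqref{meet} it holds for the norms of perfect graphs. Theorem \ref{complex_thm} will show that there are no other examples. Since \eqref{star} is symmetric in $X$ and $X^\ast$, every statement below has a polar version, which we use freely.

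\subsection{Analytic families of extreme points.}
Put
\[
\widetilde V=\{x\in\cc^n: |a\cdot x|\in\{0,1\}\mbox{ for all }a\in A\},
\]
and define $\widetilde A$ in the same way from $V$. For the facts on semialgebraic sets used below we refer to \cite{bcr,vdd}.

\begin{lemma}\label{algebraic}
Assume \eqref{star}.
\begin{enumerate}[\rm(i)]
\item $\widetilde V$ is a real algebraic set with $V\subseteq\widetilde V\subseteq B$. The sets $B$, $B^\ast$, $V$ and $A$ are semialgebraic.
\item For $S\subseteq[n]$, the closed set $\{\theta\in\tor^n:\theta_S\in\widetilde V\}$ is either $\tor^n$ or nowhere dense.
\item If $c\in\cc^n$ satisfies $|c\cdot\theta|\in\{0,1\}$ for all $\theta$ in a nonempty open subset of $\tor^n$, then $c$ has at most one nonzero coordinate, and such a coordinate has modulus~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\widetilde V$ is the common zero set of the real polynomials $|a\cdot x|^2(|a\cdot x|^2-1)$, and by Hilbert's basis theorem finitely many of them suffice. The inclusions are immediate and give $B=\conv\widetilde V$. The rest follows from the theorems of Carath\'eodory and Tarski--Seidenberg.

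(ii) This set is the zero set of real analytic functions on the connected manifold $\tor^n$.

(iii) The analytic function $|c\cdot\theta|^2$ is constant on some open set, hence on $\tor^n$. For $k\ne l$ its Fourier coefficient at $\theta_k\bar\theta_l$ is $c_k\bar c_l$, which therefore vanishes.
\end{proof}

The next lemma says that along analytic families the pairing has rank one. It rests on Rosenlicht's unit theorem \cite{rosenlicht}: if $\mathcal R$ and $\mathcal R'$ are finitely generated commutative $\cc$-algebras without zero divisors, then every unit of $\mathcal R\otimes_\cc\mathcal R'$ has the form $\chi\otimes\psi$.

\begin{lemma}\label{rank_one}
Assume \eqref{star}. Let $U\subseteq\rr^m$ be an open ball centered at $0$, and let $a:U\to A$ and $v:U\to V$ be real analytic maps with $a(t)\cdot v(t)=1$ for all $t$. Then there is a real analytic $u:U\to\tor$ with $u(0)=1$ and
\[
a(s)\cdot v(t)=\overline{u(s)}\,u(t)\quad\mbox{for all }s,t\in U.
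\]
\end{lemma}

\begin{proof}
By \eqref{star} and continuity, $K(s,t)=a(s)\cdot v(t)$ has modulus $1$ on $U\times U$. Let $\mathcal R$ be the algebra generated by the coordinates of $a$ and their conjugates, and define $\mathcal R'$ in the same way from $v$. Both consist of analytic functions on a connected set, so they have no zero divisors. The algebra $\mathcal R\otimes\mathcal R'$ embeds into the functions on $U\times U$ and contains $K$ and $\overline K=1/K$. Hence $K(s,t)=\chi(s)\psi(t)$. From $K(t,t)=1$ we get $\chi=1/\psi$, so $u=\psi/\psi(0)=K(0,\cdot)$ is as required.
\end{proof}

To make use of this we need families with many independent phases. A topological argument provides them.

\begin{lemma}\label{patch}
Assume \eqref{star} and $n\ge2$. There are an open ball $U\subseteq\rr^{2n-2}$ centered at $0$ and finitely many real analytic maps $v_j:U\to V$, $a_h:U\to A$ and $\mu_j,\nu_h:U\to(0,1]$ with $\sum_j\mu_j=\sum_h\nu_h=1$, such that $x=\sum_j\mu_jv_j$ and $g=\sum_h\nu_ha_h$ have the following properties:
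\begin{enumerate}[\rm(i)]
\item $g\cdot x=1$ on $U$.
\item The $2$-form $\Omega=d(g\cdot dx)$ satisfies $\Omega^{n-1}\ne0$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the manifold of pairs $(x,g)\in\cc^n\times\cc^n$ with $g\cdot x=1$, taken modulo $(x,g)\sim(cx,g/c)$ for $c\in\cc\setminus\{0\}$. If $c$ is a smooth function, this substitution changes $g\cdot dx$ by the closed form $dc/c$. So $\Omega=d(g\cdot dx)$ is a well-defined closed $2$-form on $\mathcal O$.

Let $D$ be the unit ball of a complex norm, and suppose that $D$ lies in the open Euclidean unit ball. For a Euclidean unit vector $z$, let $x(z)$ be the point of $D$ nearest to $z$, and put $y=z-x(z)$. The point $x(z)$ maximizes $\operatorname{Re}(\bar y\cdot x)$ over $x\in D$. As $D$ is invariant under $\tor$, the number $\bar y\cdot x(z)$ is real and equals $\max_{x\in D}|\bar y\cdot x|$. In particular it is bounded away from $0$. Therefore
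\[
g(z)=\frac{\bar y}{\bar y\cdot x(z)}
\]
lies in the polar of $D$ and satisfies $g(z)\cdot x(z)=1$. Both maps are Lipschitz, and $x(cz)=cx(z)$ and $g(cz)=g(z)/c$ for $c\in\tor$. We obtain a Lipschitz map $\sigma_D:\cc P^{n-1}\to\mathcal O$.

If $D_0$ is the Euclidean ball of radius $\frac12$, then $\sigma_{D_0}$ sends $[z]$ to the class of $(z,\bar z)$. So $\sigma_{D_0}^\ast\Omega$ is a nonzero multiple of the Fubini--Study form. After scaling we may assume that $B$ lies in the open Euclidean unit ball. Then the bodies $(1-\tau)B+\tau D_0$ give a homotopy from $\sigma_B$ to $\sigma_{D_0}$. By mollification, $\sigma_B$ is a uniform limit of smooth maps whose derivatives are uniformly bounded and converge almost everywhere to that of $\sigma_B$. These maps are eventually homotopic to $\sigma_{D_0}$, so Stokes' theorem and dominated convergence give
\[
\int_{\cc P^{n-1}}\sigma_B^\ast\Omega^{n-1}=\int_{\cc P^{n-1}}\sigma_{D_0}^\ast\Omega^{n-1}\ne0 .
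\]

Now take $D=B$ and $z=(1,t)/\|(1,t)\|_2$ with $t\in\cc^{n-1}=\rr^{2n-2}$. Then $x\in B$ and $g\in B^\ast$ are semialgebraic functions of $t$, and $\Omega^{n-1}\neq0$ on a set of positive measure. By Carath\'eodory's theorem and semialgebraic choice we can write $x=\sum_j\mu_jv_j$ and $g=\sum_h\nu_ha_h$ as convex combinations of extreme points, where all points and weights are semialgebraic in $t$. Outside a closed set of measure zero all these functions are analytic, and each weight is locally either positive or identically zero. Choose a point outside this set at which $\Omega^{n-1}\neq0$, move it to $0$, let $U$ be a small ball around it, and drop the terms of weight zero.
\end{proof}

\subsection{Recovering the graph.}

\begin{theorem}\label{complex_thm}
A complex $n$-dimensional normed space satisfies \eqref{star} if and only if it is isometric to $X_\cc(G)$ for a perfect graph $G$ on $n$ nodes.
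\end{theorem}

\begin{proof}
($\Leftarrow$) This is \eqref{meet}.

($\Rightarrow$) The case $n=1$ is trivial, so let $n\ge2$. Given a basis of $X$, with the dual basis in $X^\ast$, put
\[
\cS=\{S:\theta_S\in\widetilde V\mbox{ for all }\theta\in\tor^n\},\qquad
\cC=\{C:\theta_C\in\widetilde A\mbox{ for all }\theta\in\tor^n\}.
\]
These sets will turn out to be stable sets and cliques. The right basis is supplied by the following lemma, whose proof we postpone.

\begin{lemma}\label{basis}
There is a basis of $X$ for which there exist sets $S_j\in\cS$ and $C_h\in\cC$ with $\bigcup_jS_j=\bigcup_hC_h=[n]$ and $|C_h\cap S_j|=1$ for all $h$ and $j$.
\end{lemma}

Fix such a basis. Let $Q$ and $Q'$ be the smallest anti-blocking polytopes that contain all $1_S$ with $S\in\cS$ and all $1_C$ with $C\in\cC$, respectively. Define $W$ from $Q'$ as in Lemma \ref{factor}. The convex hull of the torus $\{\theta_S\}$ is the polydisc $\{|z|\le1_S\}$, so $|z|\in Q$ implies $z\in B$. In the same way $|g|\in Q'$ implies $g\in B^\ast$. Hence
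\begin{equation}\label{sandwich}
\{z:|z|\in Q\}\subseteq B\subseteq\{z:|z|\in W\}.
\end{equation}
Our goal is to show $Q=W$.

Let $v$ be in the closure $\operatorname{cl}V$. For $C\in\cC$ we have $|\theta_C\cdot v|\in\{0,1\}$ for all $\theta$. By Lemma \ref{algebraic}(iii), $v$ has at most one nonzero coordinate in $C$, and it has modulus $1$. Since $\cC$ covers $[n]$, all coordinates of $v$ lie in $\{0\}\cup\tor$. The same holds for the points of $\operatorname{cl}A$.

By Lemma \ref{algebraic}(ii) we can fix a generic $\theta\in\tor^n$ with the property that $\theta_S\in\widetilde V$ only if $S\in\cS$, and $\bar\theta_C\in\widetilde A$ only if $C\in\cC$. For this $\theta$ we have two incidence rules.
\begin{compactitem}
\item[(A)] If $\eta\in Q'$ is positive and $v\in\operatorname{cl}V$ satisfies $(\bar\theta\eta)\cdot v=1$, then $v=\theta_S$ with $S\in\cS$.
\item[(B)] If $\xi\in Q$ is positive and $a\in\operatorname{cl}A$ satisfies $a\cdot(\theta\xi)=1$, then $a=\bar\theta_C$ with $C\in\cC$.
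\end{compactitem}
To see (A), let $S=\supp v$. We have $\sum_{k\in S}\eta_k\le1$ by \eqref{sandwich}, while $\sum_{k\in S}\eta_k\bar\theta_kv_k=1$. This forces $v_k=\theta_k$ for all $k\in S$. So $\theta_S=v\in\widetilde V$, and thus $S\in\cS$. Rule (B) is the polar version.

Now consider $L=\{\lambda\in\Delta:\xi(\lambda)\in Q\}$, which is closed in $\Delta$. It is not empty. Indeed, let $\xi\in Q$ be the average of the $1_{S_j}$ and $\eta\in Q'$ the average of the $1_{C_h}$. By Lemma \ref{basis} both are positive and $\eta\cdot\xi=1$. So $\lambda=\xi\eta$ lies in $\Delta$, and $\xi(\lambda)=\xi$ by uniqueness.

We show that $L$ is open. Let $\lambda\in L$ and $x=\theta\xi(\lambda)\in B$. The support is locally constant on $\operatorname{cl}A$, so $A_0=\{a\in\operatorname{cl}A:\supp a\notin\cC\}$ is compact. It is also invariant under $\tor$, and hence (B) gives $|a\cdot x|<1$ for all $a\in A_0$. If $\lambda'$ is close to $\lambda$, the same inequalities hold for $x'=\theta\xi(\lambda')$. For $a\in A$ with support $C\in\cC$ we have $|a\cdot x'|\le1_C\cdot\xi(\lambda')\le1$. Therefore $x'\in B$. The functional $g'=\bar\theta\eta(\lambda')$ lies in $B^\ast$ and has $g'\cdot x'=1$, so $x'$ is a convex combination of points $v\in V$ with $g'\cdot v=1$. By (A) these have the form $\theta_S$ with $S\in\cS$. This means $\xi(\lambda')\in Q$.

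As $\Delta$ is connected, we get $L=\Delta$, and Lemma \ref{factor}(ii) yields $Q=W$. Define $G$ on $[n]$ by joining two nodes if they lie in a common member of $\cC$. The members of $\cC$ are cliques, and the members of $\cS$ are stable because $Q\subseteq W$. Thus
\[
Q\subseteq\stab(G)\subseteq\{\xi\ge0:1_C\cdot\xi\le1\mbox{ for all cliques }C\}\subseteq W,
\]
and equality holds throughout. By Lemma \ref{known}(iii) the graph $G$ is perfect, and by \eqref{sandwich} the body $B$ is the unit ball of $X_\cc(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basis}]
Take the families of Lemma \ref{patch}. All weights are positive and $g\cdot x=1$, so $a_h(t)\cdot v_j(t)=1$ for all $h,j,t$. By Lemma \ref{rank_one} there are real analytic functions $u_{hj}=e^{i\varphi_{hj}}$, with $\varphi_{hj}$ real and $\varphi_{hj}(0)=0$, such that
\begin{equation}\label{kernel}
a_h(s)\cdot v_j(t)=\overline{u_{hj}(s)}\,u_{hj}(t).
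\end{equation}

\emph{Step 1: There are at least $n$ independent phases.} From \eqref{kernel} we get $a_h\cdot dv_j=i\,d\varphi_{hj}$. Together with $\sum_jd\mu_j=0$ this gives $g\cdot dx=i\sum_{h,j}\nu_h\mu_j\,d\varphi_{hj}$. Since $\sum_{h,j}d(\nu_h\mu_j)=0$, we can write
\[
\Omega=i\sum_{h,j}d(\nu_h\mu_j)\wedge d(\varphi_{hj}-\varphi_{11}).
\]
As $\Omega^{n-1}\ne0$ at $0$, some $n-1$ of the forms $d(\varphi_{hj}-\varphi_{11})$ are linearly independent there. We add one more real parameter $\tau$ and replace $v_j$, $a_h$ and $u_{hj}$ by $e^{i\tau}v_j$, $e^{-i\tau}a_h$ and $e^{i\tau}u_{hj}$. From now on $s$ and $t$ range over $U\times\rr$, and \eqref{kernel} remains true. Now $n$ of the functions $u_{hj}$ have independent differentials at $0$. Call them $u_1,\dots,u_n$. The image of $u=(u_1,\dots,u_n)$ contains a nonempty open subset of $\tor^n$. In particular $u_1,\dots,u_n$ are linearly independent over $\cc$.

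\emph{Step 2: There are no further phases.} Let $\mathcal F$ be the complex span of all $u_{hj}$, and consider
\[
K(s,t)=\sum_{h,j}\overline{u_{hj}(s)}\,u_{hj}(t)=\Big(\sum_ha_h(s)\Big)\cdot\Big(\sum_jv_j(t)\Big).
\]
The functions $K(s,\cdot)$ span $\mathcal F$. Indeed, if a linear functional $\ell$ on $\mathcal F$ vanishes on all of them, then $\sum\overline{\ell(u_{hj})}\,u_{hj}=0$, and applying $\ell$ gives $\sum|\ell(u_{hj})|^2=0$. On the other hand, every $K(s,\cdot)$ is a linear combination of the $n$ coordinates of $\sum_jv_j$. So $\dim\mathcal F=n$, and both these coordinates and $u_1,\dots,u_n$ are bases of $\mathcal F$. The same argument applies in the variable $s$. Hence
\begin{equation}\label{sums}
\sum_jv_j=\sum_{k=1}^nu_k\,p_k,\qquad\sum_ha_h=\sum_{k=1}^n\bar u_k\,f_k
\end{equation}
for a basis $p_1,\dots,p_n$ of $X$ and a basis $f_1,\dots,f_n$ of $X^\ast$. Moreover, every $u_{hj}$ is a linear combination of $u_1,\dots,u_n$ and has modulus $1$. Lemma \ref{algebraic}(iii) and the normalization at $0$ show that $u_{hj}=u_{\kappa(h,j)}$ for some index $\kappa(h,j)\in[n]$. Every index occurs in this way.

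\emph{Step 3: The phases are coordinates.} Sum \eqref{kernel} over $h$, insert \eqref{sums}, and compare the coefficients of $\overline{u_k(s)}$. Then do the same with the two sides exchanged. This gives
\[
f_k\cdot v_j=|\{h:\kappa(h,j)=k\}|\,u_k,\qquad a_h\cdot p_k=|\{j:\kappa(h,j)=k\}|\,\bar u_k .
\]
Summing the first identity over $j$ shows that $f_k\cdot p_k>0$ and that $f_k\cdot p_l=0$ for $l\ne k$. So in the basis $p_1,\dots,p_n$ and its dual we have $v_j=(b_{jk}u_k)_k$ and $a_h=(c_{hk}\bar u_k)_k$ with constants $b_{jk},c_{hk}\ge0$. Comparing coefficients in \eqref{kernel} once more, we find that $c_{hk}b_{jk}$ is $1$ for $k=\kappa(h,j)$ and $0$ otherwise.

Fix $k$. Some $b_{jk}$ and some $c_{hk}$ are nonzero, and every nonzero product $c_{hk}b_{jk}$ equals $1$. After rescaling $p_k$, all these constants are therefore $0$ or $1$. Thus $v_j=u_{S_j}$ and $a_h=\bar u_{C_h}$ for sets with $C_h\cap S_j=\{\kappa(h,j)\}$, and both families cover $[n]$. Finally, the image of $u$ has interior points, so Lemma \ref{algebraic}(ii) gives $S_j\in\cS$ and $C_h\in\cC$.
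\end{proof}

This solves the complex case of the problem, with the best possible constant.

\begin{corollary}\label{complex_cor}
A complex $n$-dimensional normed space $X$ has numerical index one if and only if it is isometric to $X_\cc(G)$ for a perfect graph $G$ in which every maximal stable set meets every maximal clique. In particular, there are only finitely many such spaces up to isometry, each has a $1$-unconditional basis, and each satisfies
\[
\dist(X)=\sqrt n .
\]
\end{corollary}

\begin{proof}
Combine Lemma \ref{known}(i), Theorem \ref{complex_thm}, equation \eqref{meet} and Proposition~\ref{graph_distance}.
\end{proof}

\section{Real Spaces with Numerical Index One}

From now on $\kk=\rr$, and we write $\dist(B)$ for $\dist(X)$. Signs cannot be varied continuously, so the method of Section 3 is not available. In return, the pairing between vertices and facet normals takes integer values.

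\subsection{The lattices of vertices and of facet normals.}
The \emph{Voronoi cell} of a lattice $\Lambda\subseteq\rr^n$ of full rank is
\[
\Vor(\Lambda)=\{x: x\cdot v\le\tfrac12\|v\|_2^2\mbox{ for all }v\in\Lambda\},
\]
and its volume is $\det\Lambda$. The idea of controlling short lattice vectors through this cell is borrowed from the geometry of numbers; compare \cite{rsd}. We also use the Blaschke--Santal\'o inequality \cite{santalo}, which states that $\vol(B)\vol(B^\ast)\le\omega_n^2$ for every centrally symmetric convex body $B$. Here $\omega_n$ is the volume of the Euclidean unit ball.

\begin{theorem}\label{real_thm}
Every real $n$-dimensional normed space with numerical index one satisfies
\[
\dist(X)\ge\frac{2}{\sqrt{\pi e}}\,\sqrt n>0.684\,\sqrt n .
\]
Under the weaker assumption that $a\cdot v\in\{0,\pm1\}$ for all $a\in A$ and $v\in V$, we still have $\dist(X)\ge\sqrt{2n/(\pi e)}$.
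\end{theorem}

\begin{proof}
After a linear change of coordinates, the standard inner product attains the minimum in Lemma \ref{known}(ii), so that $\dist(X)=RR^\ast$. Let $\Lambda$ and $\Lambda'$ be the additive groups generated by $V$ and by $A$. Both span $\rr^n$ and the pairing between them is integral, so both are lattices of full rank.

For $x\in\Vor(\Lambda)$ and $v\in V$ we have $x\cdot v\le R^2/2$. This and its polar version say that
\[
\Vor(\Lambda)\subseteq\tfrac12R^2\,B^\ast
\quad\mbox{and}\quad
\Vor(\Lambda')\subseteq\tfrac12(R^\ast)^2\,B .
\]
Taking volumes, we obtain
\begin{equation}\label{volumes}
\det\Lambda\,\det\Lambda'\le\Big(\frac{\dist(X)^2}{4}\Big)^{n}\vol(B)\vol(B^\ast)\le\Big(\frac{\dist(X)^2}{4}\Big)^{n}\omega_n^2 .
\end{equation}
Stirling's bound $\Gamma(\frac n2+1)\ge\sqrt{\pi n}\,(\frac n{2e})^{n/2}$ gives $\omega_n^2\le\frac12(2\pi e/n)^n$. Hence
\[
\dist(X)^2\ge\frac{2n}{\pi e}\,\big(2\det\Lambda\,\det\Lambda'\big)^{1/n}.
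\]

The left-hand side of \eqref{volumes} equals $|\det M|$, where $M$ is the matrix of the pairing with respect to bases of $\Lambda'$ and $\Lambda$. This is a nonsingular integer matrix, which proves the second claim.

Now suppose that $X$ has numerical index one, so that every $a\cdot v$ is odd. For integer coefficients $m_a$ and $m'_v$ we then have
\[
\Big(\sum_am_a\,a\Big)\cdot\Big(\sum_vm'_v\,v\Big)\equiv\Big(\sum_am_a\Big)\Big(\sum_vm'_v\Big)\pmod 2 .
\]
So $M$ has rank at most one modulo $2$, and at least $n-1$ of its invariant factors are even. Thus $|\det M|\ge2^{n-1}$, and $\dist(X)^2\ge4n/(\pi e)$ follows.
\end{proof}

Together with Corollary \ref{complex_cor}, this answers the question from the introduction. The second claim of the theorem applies to all centrally symmetric reflexive polytopes.

\subsection{High-dimensional Hansen polytopes closer to the ball.}
It remains to see whether the real distance, like the complex one, is always $\sqrt n$. This is so for the polytopes studied in \cite{fhsz}, which come from \emph{split graphs}, that is, graphs whose nodes can be partitioned into a clique and a stable set. It fails for the graph $kK_2$ that consists of $k$ disjoint edges, as soon as $k\ge5$. All these graphs are perfect.

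\begin{proposition}\label{examples}
Hansen polytopes have the following distances.
\begin{enumerate}[\rm(i)]
\item If $G$ is a split graph on $n-1$ nodes, then $\dist(\hansen(G))=\sqrt n$.
\item For $k\ge4$, the polytope $\hansen(kK_2)$ has dimension $n=2k+1$ and satisfies
\[
\dist(\hansen(kK_2))\le\frac{1+4\sqrt k}{3}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $G$ consist of the clique $C$ and the stable set $S$. Form the split graph $G^+$ by adding a node $0$ with neighborhood $N(0)=C$. Keep the coordinates $x_c$ for $c\in C$, and replace the others by
\[
y_0=-x_0+\sum_{c\in C}x_c,\qquad y_s=-x_0+2x_s+\sum_{c\in N(s)}x_c\quad(s\in S).
\]
The functionals in Lemma \ref{known}(iv) become $y_s+\sum_{c\in N(s)}\pm x_c$ for $s\in S\cup\{0\}$, with all choices of signs. So $\hansen(G)$ is the unit ball of $X_\rr(G^+)$, and Proposition \ref{graph_distance} applies.

(ii) The polytope $\stab(kK_2)$ is a product of $k$ triangles. Let $Z\subseteq\rr^2$ consist of three unit vectors with sum zero. After a linear change of coordinates, the vertices of $\hansen(kK_2)$ in $\rr\times(\rr^2)^k$ are the points $\pm(1,z_1,\dots,z_k)$ with $z_l\in Z$. A nonempty clique in the $l$th edge gives a functional that separates one vertex of the $l$th triangle from the other two. Hence, up to sign, the facet functionals are
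\[
x_0\qquad\mbox{and}\qquad-\tfrac13x_0+\tfrac43\,z\cdot x_l\quad(z\in Z,\ 1\le l\le k).
\]
Take $\|x\|_E^2=\beta x_0^2+\sum_l\|x_l\|_2^2$ with $\beta=\sqrt k/4\ge\frac12$. Then
\[
R^2=\beta+k,\qquad (R^\ast)^2=\max\Big\{\frac1\beta,\ \frac1{9\beta}+\frac{16}9\Big\}=\frac1{9\beta}+\frac{16}9 ,
\]
and the product of these two numbers is $(1+4\sqrt k)^2/9$.
\end{proof}

We have $2k+1-(1+4\sqrt k)^2/9=\frac29(\sqrt k-2)^2$. So the $11$-dimensional polytope $\hansen(5K_2)$ already has distance less than $\sqrt n$, and Corollary \ref{complex_cor} has no real counterpart.

\begin{corollary}
Let $c_\kk$ be the infimum of $\dist(X)/\sqrt{\dim X}$ over all finite-dimensional spaces over $\kk$ with numerical index one. Then
\[
c_\cc=1\qquad\mbox{and}\qquad\frac2{\sqrt{\pi e}}\le c_\rr\le\frac{2\sqrt2}{3}.
\]
\end{corollary}

\begin{proof}
Use Corollary \ref{complex_cor} and Theorem \ref{real_thm}, and let $k\to\infty$ in Proposition \ref{examples}(ii).
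\end{proof}

\end{document}
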